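# Quasisymmetric maps of the Jordan-block plane: a proof by Fubini's theorem and smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie determined all quasisymmetric maps of the punctured boundary of the negatively curved group $\mathbb R^2\rtimes_A\mathbb R$, where $A$ is a $2\times2$ Jordan block, and showed that they are biLipschitz. We give a short, self-contained proof. One area estimate shows that the components of such a map $(H,G)$ satisfy $G_x=0$ and $H_x=G_y$ after smoothing. The theorem follows by solving these two equations.

## 1. The theorem

Put $\ell(t)=t\ln|t|$, with $\ell(0)=0$. For $p,q\in\mathbb R^2$ with $q-p=(s,t)$, let
$$D(p,q)=\max\{\,|t|,\ |s-\ell(t)|\,\}.$$
This is a parabolic visual quasimetric on the punctured ideal boundary of $\mathbb R^2\rtimes_A\mathbb R$, where $A=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. We use only the formula.

As in [X1], a bijection $F:\mathbb R^2\to\mathbb R^2$ is *quasisymmetric* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
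$$\frac{D(Fp,Fq)}{D(Fp,Fz)}\le\eta\!\left(\frac{D(p,q)}{D(p,z)}\right)$$
for all distinct $p,q,z$.

**Theorem.** *For a bijection $F$ of $(\mathbb R^2,D)$, the following are equivalent.*

(i) *$F$ is quasisymmetric.*

(ii) *$F$ is continuous, and there is $K\ge1$ such that for all $p,q,z$,*
$$D(p,q)\le D(p,z)\quad\Longrightarrow\quad D(Fp,Fq)\le K\,D(Fp,Fz).\tag{1}$$

(iii) *$F(x,y)=(ax+c(y),\,ay+b)$, where $a\ne0$ and $b$ are constants and $c:\mathbb R\to\mathbb R$ is Lipschitz.*

(iv) *$F$ is biLipschitz.*

*When these hold, one can take $K=\eta(1)$ in* (ii)*, and for all $p,q$,*
$$K^{-1}|a|\,D(p,q)\le D(Fp,Fq)\le K|a|\,D(p,q).\tag{2}$$

### Previous work

The equivalence of (i), (iii) and (iv) is Xie's theorem [X1, Theorem 1.1]. His proof has three stages.

1. **Horizontal lines are preserved** [X1, §3]. This argument, due to Kleiner, uses the $Q$-variation of functions over packings by quasi-balls and a count of chains in sheared grids.
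2. **The map is biLipschitz** [X1, §4]. This uses a lemma of Tyson, almost-everywhere differentiability, and five lemmas comparing dilatations along and across the lines.
3. **The map has the form (iii)** [X1, §5]. This uses stage 2, a blow-up at points of differentiability, compactness of quasisymmetric maps, and a second chain argument.

Later work generalizes this scheme. Xie [X2] treats all negatively curved groups $\mathbb R^n\rtimes\mathbb R$, quoting the theorem above as a base case of an induction. Carrasco Piaggio [C] obtains an invariant foliation for Heintze groups not of Carnot type by means of Orlicz cohomology. Le Donne and Xie [LX] prove stage 2 for general fibered quasimetric spaces, without differentiation. The simplest complete proof previously known to me is Xie's, with stage 2 optionally replaced by [LX, Theorem 1.1].

### What is new

The contribution is the proof, which replaces the three stages by one estimate. We bound the increments of *both* components of $F$ in a form that is *linear* in $F$. The bound therefore survives convolution, and for smooth functions it gives $G_x=0$ and $H_x=G_y$ immediately.

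The formula for $F$ thus comes first, and the biLipschitz property is read off from it. There are no packings, chains, almost-everywhere derivatives, blow-ups or compactness theorems. Beyond calculus, we use only Fubini's theorem and the locally uniform convergence of mollifications of a continuous function.

The proof also gives the constant $\eta(1)$ in (2), in place of $(\eta(1)/\eta^{-1}(1))^6$ in [X1, Theorem 4.1].

Some ingredients are borrowed. Step 1 below is the classical comparison of distortion with image area from quasiconformal analysis (see [V] for that theory), and it plays the role of Kleiner's variation bound. The vector $v_r$ below is the step used in the chains of Kleiner and Xie. The elementary Steps 4 and 5 follow computations in [X1, §5]. No result from the references is used in the proof.

## 2. Proof

### Preliminaries

The function $\ell$ is odd and continuous, and
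$$\ell(st)=s\,\ell(t)+st\ln|s|\quad(s\ne0),\qquad\qquad |\ell(t)|\le1+t^2.\tag{3}$$
So $D$ is symmetric and continuous. Its balls are
$$B(p,r)=\{q:D(p,q)<r\}=p+\{(s,t):|t|<r,\ |s-\ell(t)|<r\}.$$
They are bounded and shrink to $p$ as $r\to0$, so $D$-convergence is ordinary convergence. Slicing horizontally shows that **$B(p,r)$ has area $4r^2$**.

The implication (iv)⇒(i) is immediate, with $\eta$ linear.

For (i)⇒(ii), fix $z\ne p$ and let $q\to p$ in the definition of quasisymmetry. This shows that $F$ is continuous. Put $K=\eta(1)$. Taking $q,z$ to be $p\pm(1,0)$, in both orders, shows that $K\ge1$. Then (1) holds for distinct points because $\eta$ is increasing, and it is trivial otherwise.

Now assume (ii) and write $F=(H,G)$. For $r>0$ and a function $u$ on $\mathbb R^2$, put
$$v_r=(r\ln r,\ r),\qquad \Delta_ru(p)=u(p+v_r)-u(p).$$
Then $D(p,p+v_r)=r$. The factor by which $F$ stretches this distance is
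$$\rho_r(p)=\frac{D\big(Fp,\,F(p+v_r)\big)}{r}.$$

### Step 1. The area estimate

*For every compact $Q\subset\mathbb R^2$, the integral $\int_Q\rho_r^2$ is bounded for $0<r<1$.*

Choose a compact set $Q'$ containing $B(p,1)$ for all $p\in Q$. Consider the Borel set
$$E=\{(p,w)\in Q\times\mathbb R^2:\ K\,D(Fp,w)<r\rho_r(p)\}.$$
For fixed $p\in Q$, the slice of $E$ is a ball of area $4r^2\rho_r(p)^2/K^2$.

Now fix $w$ and write $w=Fz$. If $(p,w)\in E$, then (1) with $q=p+v_r$ forces $D(p,z)<r$. So the slice of $E$ at $w$ lies in $B(z,r)$, which has area $4r^2$, and this slice is empty unless $w\in F(Q')$.

Computing the measure of $E$ in both ways gives
$$\int_Q\rho_r^2\ \le\ K^2\operatorname{area}F(Q').$$
The right side is finite because $F(Q')$ is compact.

### Step 2. Making the estimate linear

By the definition of $D$,
$$|\Delta_rG|\le r\rho_r,\qquad|\Delta_rH-\ell(\Delta_rG)|\le r\rho_r.$$
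By (3) with $s=r$ and $t=\Delta_rG/r$,
$$|\ell(\Delta_rG)-(\ln r)\Delta_rG|=r\,|\ell(\Delta_rG/r)|\le r(1+\rho_r^2).$$
Adding these three inequalities, we get
$$|\Delta_rG|+|\Delta_rH-(\ln r)\Delta_rG|\le r(1+\rho_r)^2\le 2r(1+\rho_r^2).$$
By Step 1, for every compact $Q$,
$$\int_Q\Big(|\Delta_rG|+|\Delta_rH-(\ln r)\Delta_rG|\Big)=O(r)\qquad\text{as }r\to0.\tag{4}$$

### Step 3. Smoothing

Let $\psi\in C_c^\infty(\mathbb R^2)$, and put $g=G*\psi$ and $h=H*\psi$. Convolution commutes with $\Delta_r$, and $\psi$ is bounded. So at each point $p$, estimate (4) with $Q=p-\operatorname{supp}\psi$ gives
$$\Delta_rg(p)=O(r),\qquad\Delta_rh(p)-(\ln r)\Delta_rg(p)=O(r).\tag{5}$$

As $r\to0$ we have $v_r\to0$ and $v_r/(r\ln r)\to(1,0)$. Hence
$$\frac{\Delta_ru(p)}{r\ln r}\longrightarrow u_x(p)\qquad\text{for every smooth }u.$$
Divide both relations in (5) by $r\ln r$. The first gives $g_x=0$ everywhere. Thus $g$ depends only on $y$, and so $\Delta_rg/r\to g_y$. The second now gives $h_x=g_y$. We have shown that
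$$g_x=0,\qquad h_x=g_y.$$

In particular, $h_x=g_y$ does not depend on $x$, so it equals $h(1,y)-h(0,y)$. Therefore
$$h(x,y)=\big(h(1,y)-h(0,y)\big)x+h(0,y),$$
$$g(x,y)=g(0,0)+\int_0^y\big(h(1,t)-h(0,t)\big)\,dt.$$

Let $\psi$ run through standard mollifiers. Then $(h,g)\to(H,G)$ locally uniformly, so $H$ and $G$ satisfy the same two identities. With $a(y)=H(1,y)-H(0,y)$, $c(y)=H(0,y)$ and $b=G(0,0)$, they read
$$F(x,y)=\Big(a(y)\,x+c(y),\ \ b+\int_0^ya(t)\,dt\Big).\tag{6}$$

### Step 4. The function $a$ is constant

Fix $y\in\mathbb R$ and any $r>0$. Apply (1) to $p=(x,y)$, $q=p+v_r$ and $z=p+(r,0)$. By (6),
$$|\Delta_rH(p)-\ell(\Delta_rG(p))|\le K\,|a(y)|\,r\qquad\text{for all }x\in\mathbb R.$$
By (6) again, $\Delta_rH(p)-\ell(\Delta_rG(p))$ is an affine function of $x$ with slope $a(y+r)-a(y)$. It is bounded, so the slope is zero.

Hence $a$ is constant, and $a\ne0$ because $F$ is injective. Thus
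$$F(x,y)=(ax+c(y),\ ay+b).\tag{7}$$

### Step 5. The Lipschitz bounds

Let $F$ be any map of the form (7) with $a\neq0$. Put $\gamma(y)=c(y)/a-y\ln|a|$, so that $c$ is Lipschitz if and only if $\gamma$ is.

Any two points can be written as $p=(x,y)$ and $q=p+(\ell(t)+\tau,\,t)$. Put $\sigma=\gamma(y+t)-\gamma(y)$. Since $\ell(at)=a\ell(t)+at\ln|a|$,
$$D(p,q)=\max\{|t|,|\tau|\},\qquad D(Fp,Fq)=|a|\max\{|t|,|\tau+\sigma|\}.\tag{8}$$

Suppose $F$ satisfies (1). Given $y$ and $t$, choose $\tau=\pm t$ with $\tau\sigma\ge0$, and let $z=p+(t,0)$. Then $D(p,q)=D(p,z)=|t|$, so (1) and (8) give
$$|t|+|\sigma|\le K|t|.$$
Thus $\gamma$ is $(K-1)$-Lipschitz. This completes (ii)⇒(iii).

Conversely, suppose $\gamma$ is $L$-Lipschitz. Then $|\sigma|\le L|t|$, so each of the two maxima in (8) is at most $1+L$ times the other. This proves (iii)⇒(iv), and taking $L=K-1$ gives (2). ∎

## 3. Why these equations appear

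This remark is not needed for the proof. The linear maps
$$\lambda_r=r^A=r\begin{pmatrix}1&\ln r\\0&1\end{pmatrix}$$
multiply $D$ by $r$, and $v_r=\lambda_r(0,1)$. Estimate (4) says exactly that the difference quotient
$$\lambda_r^{-1}\big(F(p+\lambda_r(0,1))-F(p)\big)$$
stays bounded in $L^1_{\mathrm{loc}}$ as $r\to0$. For a linear map $M$, this quotient is a polynomial in $\ln r$, and it is bounded precisely when $M$ commutes with $A$. The equations $G_x=0$ and $H_x=G_y$ say that the derivative of $F$ commutes with $A$, just as the Cauchy–Riemann equations say that a derivative commutes with multiplication by $i$.

## References

Section and theorem numbers refer to the arXiv versions.

[C] M. Carrasco Piaggio, *Orlicz spaces and the large scale geometry of Heintze groups*, Math. Ann. 368 (2017), 433–481.

[LX] E. Le Donne and X. Xie, *Rigidity of fiber-preserving quasisymmetric maps*, Rev. Mat. Iberoam. 32 (2016), 1407–1422; arXiv:1501.02391.

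[V] J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.

[X1] X. Xie, *Quasisymmetric maps on the boundary of a negatively curved solvable Lie group*, Math. Ann. 353 (2012), 727–746; arXiv:1001.0148.

[X2] X. Xie, *Large scale geometry of negatively curved $\mathbb R^n\rtimes\mathbb R$*, Geom. Topol. 18 (2014), 831–872; arXiv:1001.0147.
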